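\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand\R{{\mathbb R}}
\newcommand\E{{\mathbb E}}
\renewcommand\P{{\mathbb P}}
\newcommand\G{{\mathbb G}}
\newcommand\sC{{\mathcal C}}
\newcommand\sH{{\mathcal H}}
\newcommand\1{{\bf 1}}
\newcommand\eps{\varepsilon}
\newcommand\wt{\widetilde}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}
\title[Minkowski content and capacity of L\'evy paths]{The range of an arbitrary L\'evy process:\\ Minkowski content and capacity}
\author{Claude}
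\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the range of every L\'evy process in $\R^d$ has a positive and finite Minkowski content: the volume of its $r$-neighbourhood, divided by the capacity of a ball of radius $r$, converges almost surely as $r\to0$. The limit is the elapsed time, except in two degenerate cases where it is a multiple of the cardinality or of the length of the range. We also show that the range is almost surely capacity-equivalent to a deterministic compact set. This extends theorems of Pemantle, Peres and Shapiro and of Rosen to all L\'evy processes. No symmetry, density or scaling is assumed. Both results come with maximal inequalities whose constants depend only on the dimension.
\end{abstract}

\maketitle

\section{Introduction and general results}\label{s:intro}

Let $W$ be a Brownian motion in $\R^d$, $d\ge2$. Put $g_2(r)=1/\log(1/r)$, and $g_d(r)=r^{d-2}$ for $d\ge3$. Thin neighbourhoods of the path of $W$ have a deterministic size: there is a constant $c\in(0,\infty)$ such that for each $t>0$,
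\begin{equation}\label{e:BM}
\lim_{r\to0}\frac{|W([0,t])+B(0,r)|}{g_d(r)}=ct\quad\text{a.s.}
\end{equation}
See \cite[Chapter VI]{LG92}. In other words, the path has Minkowski content $ct$ in the gauge $g_d$.

For $d\ge 3$, \eqref{e:BM} is the small radius counterpart of the theorem of Kesten, Spitzer and Whitman on a sausage of fixed radius, see \cite{Sp64}. The planar case is due to Le Gall \cite{LG86}. Kingman \cite{Ki73} proved the analogous statement for ranges of subordinators (see also \cite{FT83}), and Rosen \cite{Ro92} studied thin sausages of planar stable processes. Much is known about a fixed radius and large times, see \cite{CSS,BI} and their references, but without self-similarity such results do not describe small radii. For a general L\'evy process, the dimension formulas of Pruitt \cite{Pr69}, Taylor \cite{Ta86} and Khoshnevisan and Xiao \cite{KX08} describe the volume on a logarithmic scale.

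A related question concerns capacity. Pemantle, Peres and Shapiro \cite{PPS} estimated the capacity of the Brownian path, up to random constants, for all decreasing kernels at once. They found in particular that for $d\ge3$ the path is capacity-equivalent to a square. Rosen \cite{Ro00} obtained such estimates for a class of L\'evy processes with potential densities, which includes symmetric stable processes and stable subordinators.

To our knowledge, it has remained open whether either of these two phenomena holds for a general L\'evy process. We show that both hold for every one. The process may be non-symmetric, its transition laws and its potential measure may be singular, and its behaviour may change arbitrarily from one scale to the next.

\medskip

In what follows $X$ is a L\'evy process in $\R^d$, $d\ge1$, with c\`adl\`ag paths and $X_0=0$. Balls $B(x,r)$ are open, $|A|$ is the Lebesgue measure of $A$, and $A^r:=\{y:\dist(y,A)<r\}$. We write $X(I):=\{X_t:t\in I\}$ and
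\[
K_t:=\overline{X([0,t])},\qquad V_r(t):=|K_t^r|,\qquad \mu_t(A):=\int_0^t\1_A(X_s)\,ds.
\]
Let $\zeta$ be an exponential time with mean one, independent of $X$. The law $U$ of $X_\zeta$ is the $1$-potential measure of $X$. Set
\[
u(r):=U(B(0,r)),\qquad \sC(r):=\E V_r(\zeta).
\]
Then $\sC(r)$ is the $1$-capacity of $B(0,r)$, see \cite[Chapter II]{Be96}. It is comparable to $r^d/u(r)$, and Lemma \ref{l:fourier} expresses its order through the characteristic exponent.

The form of the limit depends on whether typical points are polar:
\begin{equation}\label{P}\tag{P}
\P(x\in K_\zeta)=0\quad\text{for $U$-almost every }x.
\end{equation}
Our first result gives the Minkowski content. Here $\sH^k$ is $k$-dimensional Hausdorff measure, and the zero process counts as compound Poisson.

\begin{thm}\label{t:main}
Let $X$ be any L\'evy process in $\R^d$. Almost surely, for all $t>0$, the limit
\[
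M(t):=\lim_{r\to0}\frac{V_r(t)}{\sC(r)}
\]
exists and belongs to $(0,\infty)$. More precisely, the following hold.

\noindent{\rm (i)} If \eqref{P} holds, then almost surely, for all $t>0$, we have $M(t)=t$ and the measures $\sC(r)^{-1}\1_{K_t^r}(y)\,dy$ converge weakly to $\mu_t$.

\noindent{\rm (ii)} If \eqref{P} fails, then there is a linear subspace $L$ of dimension $k\in\{0,1\}$ such that the projection of $X$ on $L^\perp$ is compound Poisson. In this case $\sC(r)/r^{d-k}$ has a limit in $(0,\infty)$ and
$M(t)=\sH^k(K_t)/\E\sH^k(K_\zeta)$.
\end{thm}

Our second result is a pair of maximal inequalities. For a finite measure $\alpha$ on $\R^d$, put
\[
S_r(\alpha):=(\alpha\otimes\alpha)\{(x,y):|x-y|<r\}.
\]

\begin{thm}\label{t:max}
There is a constant $c$, depending only on $d$, such that for every L\'evy process in $\R^d$,
\[
\E\sup_{r>0}\frac{V_r(1)}{\sC(r)}\le c\qquad\text{and}\qquad \E\sup_{r>0}\frac{S_r(\mu_1)}{u(r)}\le c.
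\]
\end{thm}

A \emph{kernel} is a nonincreasing right-continuous function $f:[0,\infty)\to[0,\infty]$. The $f$-capacity of a compact set $K$ is given by
\[
\Capa_f(K)^{-1}:=\inf_\alpha\iint f(|x-y|)\,\alpha(dx)\alpha(dy),
\]
where $\alpha$ runs over the probability measures on $K$. As in \cite{PPS}, two sets are \emph{capacity-equivalent} if their $f$-capacities are comparable with constants that do not depend on $f$.

\begin{cor}\label{c:cap}
For every L\'evy process in $\R^d$ there is a random variable $\Xi$, whose mean is bounded in terms of $d$ only, such that almost surely
\begin{equation}\label{e:cap}
\Xi^{-1}\int f(|x|)\,U(dx)\le\Capa_f(K_1)^{-1}\le\Xi\int f(|x|)\,U(dx)\quad\text{for all kernels }f.
\end{equation}
Moreover, $K_1$ is almost surely capacity-equivalent to a deterministic compact subset of $\R^d$.
\end{cor}

\begin{remark}
(i) Under \eqref{P}, Theorem \ref{t:main} recovers the occupation measure $\mu_t$ from the set $K_t$ and the law of $X$.

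\noindent(ii) The exceptional null set in \eqref{e:cap} does not depend on $f$, so the kernel may be chosen after the path has been seen.
\end{remark}

\begin{remark}\label{r:idea}
The usual proof of \eqref{e:BM} bounds the variance at each radius and sums over a sequence of radii. In general the relative variance can decay arbitrarily slowly, as Example \ref{E:lac} suggests, so we treat long stretches of radii together. The key step is a mean exit time estimate, Lemma \ref{l:exit}. It says that if two independent paths overlap noticeably at resolution $r_0$, then $X$ stays for a while in a deterministic set which is controlled by one measure $\nu$ at all scales $r\ge r_0$. The volume of the sausage then becomes a $\nu$-average of quantities that are monotone in $r$, up to bounded deterministic weights.

Several of our tools are classical. The dyadic splitting of the sausage is Le Gall's \cite{LG88}, and the passage from Theorem \ref{t:max} to capacities follows \cite{PPS}. Lemma \ref{l:exit} uses the stopping argument behind Ottaviani's inequality, and Lemma \ref{l:GC} repeats the standard proof of the Glivenko--Cantelli theorem.
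\end{remark}

Section \ref{s:ex} contains examples and an application to graphs. The results above are proved in Section \ref{s:proof}. The Appendix describes the processes for which \eqref{P} fails.

\medskip

{\bf Notations}: We write $f\lesssim g$ if $f\le cg$ with $c$ depending only on $d$, and $f\asymp g$ if $f\lesssim g\lesssim f$. Any further dependence is mentioned where it occurs. The constants $c_1,c_2,\dots$ are local to each proof. The supremum of an empty family is zero.

\section{Minkowski content for concrete processes and graphs}\label{s:ex}

Let $\Psi$ be the characteristic exponent of $X$, so that $\E e^{i\xi\cdot X_t}=e^{-t\Psi(\xi)}$. Estimates of the following kind are standard, cf.\ \cite{KX08}.

\begin{lem}\label{l:fourier}
For all $r>0$,
\[
\frac1{\sC(r)}\asymp\frac{u(r)}{r^d}\asymp\int_{|\xi|<1/r}{\rm Re}\,\frac1{1+\Psi(\xi)}\,d\xi.
\]
\end{lem}
\begin{proof}
The first comparison is part of Lemma \ref{l:basic} below. The Fourier transform of $U$ is $(1+\Psi)^{-1}$, which has positive real part. Since $u(\lambda r)\lesssim\lambda^du(r)$ for $\lambda\ge1$ by the same lemma,
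\[
u(r)\gtrsim\int e^{-|x|^2/(2r^2)}U(dx)\asymp r^d\int e^{-r^2|\xi|^2/2}\,{\rm Re}\,\frac1{1+\Psi(\xi)}\,d\xi.
\]
This gives one inequality. For the other, let $g=\1_{B(0,1/2)}$. Then $|\widehat g|^2\gtrsim1$ on $B(0,1)$, so $u(r)\lesssim\int|\widehat g(x/r)|^2U(dx)\asymp r^d\int(g*g)(r\xi)\,{\rm Re}\,(1+\Psi(\xi))^{-1}d\xi$. The function $g*g$ is bounded and vanishes outside $B(0,1)$.
\end{proof}

In the examples, comparison constants may depend on the process, and on the path when capacities are compared. By Theorem \ref{t:main}(ii), condition \eqref{P} holds unless $u(r)\asymp1$ or $u(r)\asymp r$ near zero.

\begin{example}{\bf (Slowly varying exponents)}
Suppose that $|\Psi(\xi)|\asymp{\rm Re}\,\Psi(\xi)\asymp\log|\xi|$ for large $|\xi|$. Lemma \ref{l:fourier} gives $u(r)\asymp1/\log(1/r)$. Hence $V_r(t)\sim t\,\sC(r)$ almost surely, where $\sC(r)\asymp r^d\log(1/r)$, and
\[
\Capa_f(K_1)^{-1}\asymp\int_0^{1/2}\frac{f(r)}{r\log^2r}\,dr\quad\text{for all kernels }f.
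\]
\end{example}

\begin{example}{\bf (Stable components)}
Let $X$ be a planar process with independent symmetric stable coordinates of indices $\alpha_1>\alpha_2$, where $\alpha_1>1$. Then $\P(|X_t|<r)\asymp\prod_i(1\wedge rt^{-1/\alpha_i})$. Integration in $t$ gives $u(r)\asymp r^\theta$ near zero, with $\theta=1+\alpha_2-\alpha_2/\alpha_1$. Hence $V_r(t)\sim t\,\sC(r)$ almost surely, $\sC(r)\asymp r^{2-\theta}$, and $\Capa_f(K_1)^{-1}\asymp\int_0^1f(r)r^{\theta-1}dr$.
\end{example}

\begin{example}\label{E:lac}{\bf (Lacunary jumps)}
Let $X=(W,Z)$, where $W$ is a linear Brownian motion and $Z$ is an independent symmetric pure jump process with L\'evy measure $\sum_n(\delta_{a_n}+\delta_{-a_n})$. Here $a_n\downarrow0$ and $\sum a_n^2<\infty$. No nonzero projection of $X$ is compound Poisson, so $M(t)=t$.

Informally, if $a_n$ decreases very fast and $a_{n+1}\ll r\ll a_n$, then at resolution $r$ the set $K_1$ looks like a union of about $2n$ parallel segments. No further averaging takes place as $r$ runs through this range, which may contain as many dyadic scales as we please.
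\end{example}

For graphs there is no exceptional case.

\begin{cor}
Let $X$ be any L\'evy process in $\R^d$, and define $V_r$ and $\sC$ for the process $(t,X_t)$ in $\R^{1+d}$. Then almost surely $V_r(t)/\sC(r)\to t$ for all $t>0$.
\end{cor}
\begin{proof}
Only case (ii) of Theorem \ref{t:main} needs attention. The time coordinate is not compound Poisson, so $L$ is spanned by a vector $(1,b)$, and $X_t-bt$ is compound Poisson. The closed graph over $[0,t]$ then consists of finitely many segments of total length $t|(1,b)|$. Since $\E\zeta=1$, we get $M(t)=t$.
\end{proof}

\section{Proof of main theorems}\label{s:proof}

Define
\[
v(r):=\E V_r(1),\qquad p(x,r):=\P\big(K_\zeta\cap B(x,r)\ne\emptyset\big),\qquad h(r):=\int p(x,r)\,U(dx).
\]
Thus $h(r)$ is the probability that one killed copy of $X$ ends within distance $r$ of the path of an independent killed copy. The function $h$ is nondecreasing, $0<u(r)\le h(r)\le1$, and \eqref{P} says that $h(0+)=0$.

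The main theorems rest on three estimates. In each of them the bound is independent of the length of the range of radii.

\begin{prop}\label{p:key}
Let $\delta\in(0,1]$ and $\gamma:=1/(3d+3)$.

\noindent{\rm (i)} For every integer $n\ge1$,
\[
\E\sup_{r:\,h(r)\ge\delta}\bigg|\frac1{n\,v(r)}\sum_{k=1}^n\big|X([k-1,k])^r\big|-1\bigg|\lesssim\delta^{-3}n^{-\gamma}.
\]
{\rm (ii)} We have
\[
\E\sup_{r:\,h(r)\le\delta}\frac{|X([0,1])^r\cap X([1,2])^r|}{v(r)}\lesssim\delta^{1/4}.
\]
{\rm (iii)} We have
\[
\E\sup_{r:\,\delta\le h(r)\le2\delta}\bigg(\frac{\mu_1(B(0,r))}{u(r)}\bigg)^2\lesssim1.
\]
\end{prop}

We prepare the proof with four lemmas. The first collects standard facts.

\begin{lem}\label{l:basic}
For all $x\in\R^d$, $r>0$ and $\lambda\ge1$,
\begin{gather}
p(x,r)u(r)\le U(B(x,2r)),\qquad U(B(x,r))\le p(x,r)u(2r),\qquad u(\lambda r)\lesssim\lambda^du(r),\label{e:b1}\\
\sC(r)\asymp v(r)\asymp r^d/u(r),\qquad\P\big(K_1\cap B(x,r)\ne\emptyset\big)\le e\,p(x,r),\label{e:b2}\\
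h(r)\asymp S_r(U)/u(r),\qquad h(2r)\lesssim h(r),\qquad\int p(-x,r)\,U(dx)\lesssim h(r).\label{e:b3}
\end{gather}
\end{lem}
\begin{proof}
The first two inequalities follow from the strong Markov property at the entrance time of $B(x,r)$, since $\zeta$ is memoryless. By the second one, each ball of radius $r/2$ has $U$-measure at most $u(r)$. Covering $B(0,\lambda r)$ by such balls gives the third.

Integrating the first two inequalities in $dx$ gives $\sC(r)=\int p(x,r)dx\asymp r^d/u(r)$. The function $t\mapsto\E V_r(t)$ is nondecreasing and subadditive, so $e^{-1}v(r)\le\sC(r)\le2v(r)$. The last claim in \eqref{e:b2} holds because $\P(\zeta>1)=e^{-1}$.

Partition $\R^d$ into cubes $Q$ of diameter $r/2$. For finite measures $\alpha,\beta$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{e:CS}
(\alpha\otimes\beta)\{|x-y|<2r\}\lesssim\Big(\sum_Q\alpha(Q)^2\sum_Q\beta(Q)^2\Big)^{1/2}\le\big(S_r(\alpha)S_r(\beta)\big)^{1/2}.
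\end{equation}
Together with \eqref{e:b1}, this yields $h(r)u(r)\le S_{2r}(U)\lesssim S_r(U)\le h(r)u(2r)$, and the first two claims in \eqref{e:b3} follow. Let $\check U$ be the law of $-X_\zeta$. Then $u(r)\int p(-x,r)U(dx)\le(\check U\otimes U)\{|x-y|<2r\}\lesssim S_r(U)$, which proves the last claim.
\end{proof}

For an open set $H$, let $\tau_H:=\inf\{t\ge0:X_t\notin H\}$.

\begin{lem}\label{l:exit}
There is a constant $c_*>0$, depending only on $d$, with the following property. If $h(r_0)\ge\delta>0$, then there are an open set $H\ni0$ and a probability measure $\nu$ on $\R^d$ such that $\E[\tau_H\wedge1]\ge\delta/4$ and
\begin{equation}\label{e:heavy}
\nu(B(x,\kappa r))\ge c_*\delta^2\kappa^du(r)\quad\text{for all }x\in H,\ r\ge r_0,\ \kappa\in(0,1].
\end{equation}
\end{lem}
\begin{proof}
Put
\[
G:=\{x:p(x,r_0)>\delta/2\},\qquad H:=\{x:U(G-x)>U(G)/2\}.
\]
By Fatou's lemma $G$ is open, and then so is $H$. Since $h(r_0)\le\delta/2+U(G)$, we have $U(G)\ge\delta/2$, and $0\in H$. On $\{\tau_H<\infty\}$ we have $X_{\tau_H}\notin H$, so the strong Markov property gives
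\[
U(G)=\P(X_\zeta\in G)\le\P(\zeta\le\tau_H)+U(G)/2.
\]
Hence $\E[\tau_H\wedge1]\ge\E[1-e^{-\tau_H}]=\P(\zeta\le\tau_H)\ge\delta/4$.

Let $\nu_0:=U*\check U$. For $x\in H$ and $s\ge2r_0$, \eqref{e:b1} gives
\begin{equation}\label{e:nu0}
\nu_0(B(x,s))\ge\int_{G-x}U(B(x+z,s))\,U(dz)\ge\frac\delta4\cdot\frac\delta2\,u(s/2).
\end{equation}
Let $\nu$ be the convolution of $\nu_0$ with the uniform distribution on $B(0,3r_0)$. If $\kappa r\ge6r_0$, then $\nu(B(x,\kappa r))\ge\nu_0(B(x,\kappa r/2))\gtrsim\delta^2\kappa^du(r)$ by \eqref{e:nu0} and \eqref{e:b1}. If $\kappa r<6r_0$, note that on $B(x,r_0)$ the density of $\nu$ is at least
\[
\frac{\nu_0(B(x,2r_0))}{|B(0,3r_0)|}\gtrsim\frac{\delta^2u(r_0)}{r_0^d}\gtrsim\frac{\delta^2u(r)}{r^d},
\]
and integrate over $B(x,\kappa r/6)$.
\end{proof}

We use $H$ to cut the path. Let $\sigma_0:=0$ and
\[
\sigma_{i+1}:=\inf\{t\ge\sigma_i:X_t-X_{\sigma_i}\notin H\}\wedge(\sigma_i+1),\qquad J:=\min\{i:\sigma_i>1\}.
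\]
For $0\le i<J$, let $A_i:=X([\sigma_i,\sigma_{i+1})\cap[0,1])-X_{\sigma_i}$. Then
\begin{equation}\label{e:cut}
X([0,1])=\bigcup_{i<J}(X_{\sigma_i}+A_i),\qquad A_i\subset H,\qquad\E J\le(\E J^2)^{1/2}\lesssim\delta^{-1}.
\end{equation}
Indeed, the increments $\sigma_{i+1}-\sigma_i$ are independent copies of $\tau_H\wedge1$ and $\sigma_J\le2$, so Wald's identity gives $\E J\le8/\delta$. The renewal property gives $\E(J-k)^+\le\P(J>k)\E J$, and summation over $k\ge0$ gives $\E J^2\le2(\E J)^2$.

We also record a consequence of Fubini's theorem. For a Borel set $Y$ and a measure $\alpha$,
\begin{equation}\label{e:cover}
\alpha(B(y,\rho))\ge a>0\ \text{ for all }y\in Y\quad\Longrightarrow\quad|Y|\le a^{-1}|B(0,\rho)|\,\alpha(Y^\rho).
\end{equation}
With \eqref{e:heavy} for $\kappa=1$ and \eqref{e:b2}, this gives
\begin{equation}\label{e:coverH}
|Y|\lesssim\delta^{-2}v(r)\,\nu(Y^{2r})\quad\text{for all }r\ge r_0\text{ and Borel }Y\subset H^r.
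\end{equation}

\begin{lem}\label{l:GC}
Let $(\xi(r))_{r>0}$ be a nondecreasing left-continuous process with $0\le\xi(r)\le J$ for a random variable $J\ge1$. If $\xi_1,\dots,\xi_n$ are independent copies of $\xi$, then
\[
\E\sup_{r>0}\Big|\frac1n\sum_{k=1}^n\xi_k(r)-\E\xi(r)\Big|\lesssim n^{-1/3}(\E J^2)^{1/2}.
\]
\end{lem}
\begin{proof}
We may assume $\E J^2<\infty$. Let $m:=\lceil n^{1/3}\rceil$. Split $(0,\infty)$ into at most $m+1$ intervals $I$ according to the integer part of $m\,\E\xi(r)/\E J$. On $I$, the process lies between $\inf_I\xi$ and $\sup_I\xi$. By monotone convergence the means of these two variables differ by at most $\E J/m$. So the supremum is at most $\E J/m$ plus the largest of $2(m+1)$ centred empirical averages in absolute value. Each average has variance at most $\E J^2/n$, so the largest has mean at most $(2(m+1)\E J^2/n)^{1/2}$.
\end{proof}

The last lemma is needed for Proposition \ref{p:key}(iii) only.

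\begin{lem}\label{l:local}
Let $\beta\ge1$, $r_0\le r_1$ and $h(r_1)\le\beta h(r_0)$. There is $\eta>0$, depending only on $d$ and $\beta$, such that the set
\[
\Gamma:=\{x\in B(0,2r_1):U(B(x,r_0))\ge\eta\,u(r_0)\}
\]
satisfies $U(\Gamma)\ge\eta\,u(r_1)$.
\end{lem}
\begin{proof}
For a finite measure $\alpha$, let $\|\alpha\|$ be the $L^2(dy)$-norm of $y\mapsto\alpha(B(y,r_0))$. By \eqref{e:CS}, $\|\alpha\|^2\asymp r_0^dS_{r_0}(\alpha)$. Let $U'$ be the restriction of $U$ to $B(0,2r_1)$. Partition $\R^d$ into cubes $Q$ of diameter $r_1$, with centres $x_Q$.

By the strong Markov property at the entrance time of $B(x_Q,r_1)$, the measure $U|_Q$ is dominated by a mixture of translates of $U'$ with total weight $p(x_Q,r_1)$. Minkowski's inequality gives $\|U|_Q\|\le p(x_Q,r_1)\|U'\|$. A ball of radius $r_0$ meets boundedly many cubes, so
\[
\|U\|^2\lesssim\|U'\|^2\sum_Qp(x_Q,r_1)^2\le\|U'\|^2\sum_Q\frac{U(B(x_Q,2r_1))^2}{u(r_1)^2}\lesssim\|U'\|^2\,\frac{S_{4r_1}(U)}{u(r_1)^2}.
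\]
By \eqref{e:b3}, this reads $h(r_0)u(r_0)\lesssim S_{r_0}(U')h(r_1)/u(r_1)$. Therefore
\[
\int_{B(0,2r_1)}U(B(x,r_0))\,U(dx)\ge S_{r_0}(U')\gtrsim\beta^{-1}u(r_0)u(r_1).
\]
The left side is at most $\eta\,u(r_0)u(2r_1)+u(2r_0)U(\Gamma)$. The claim follows for small $\eta$.
\end{proof}

\noindent\textbf{Proof of Proposition \ref{p:key}.}
Each supremum is taken over an interval of radii. By monotone convergence it is enough to bound it on compact subintervals $[r_0,r_1]$, uniformly in $r_0$ and $r_1$.

\smallskip

(i) Let $h(r_0)\ge\delta$, and take $H$, $\nu$, $A_i$ and $J$ as above. Let $P_i:=X([0,\sigma_i))-X_{\sigma_i}$ be the past as seen from the start of the $i$-th piece. Then $V_r(1)=\sum_{i<J}|A_i^r\setminus P_i^r|$. Fix $\kappa\in(0,1]$, and for $r\ge r_0$ put
\[
D_r:=\{y:\nu(B(y,r))\ge c_*\delta^2\kappa^du(r)\},\qquad\wt V_r:=\sum_{i<J}\big|(A_i^r\setminus P_i^r)\cap D_r\big|.
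\]

We first compare $\wt V_r$ with $V_r(1)$. By \eqref{e:heavy}, $A_i^{(1-\kappa)r}\subset D_r$. We use Kneser's inequality \cite{Kn51}, $|A^{\lambda r}|\ge\lambda^d|A^r|$ for $\lambda\in[0,1]$. (For finite $A$, shrink the part of $A^r$ in each Voronoi cell towards the site of that cell. The general case follows by approximation from within.) Together with \eqref{e:coverH}, it gives
\begin{equation}\label{e:shell}
0\le V_r(1)-\wt V_r\le\sum_{i<J}\big(1-(1-\kappa)^d\big)|A_i^r|\lesssim\kappa\,\delta^{-2}J\,v(r).
\end{equation}

Next, for $y\in D_r$ we have $1=\int\1_{\{|y-x|<r\}}\,\nu(dx)/\nu(B(y,r))$. Insert this in the definition of $\wt V_r$ and substitute $y=x+rw$. We obtain
\begin{equation}\label{e:rep}
\frac{\wt V_r}{v(r)}=\int_{\R^d}\int_{|w|<1}\omega_r(x,w)\big(N_r(x,w)-N'_r(x,w)\big)\,dw\,\nu(dx),
\end{equation}
where
\begin{align*}
\omega_r(x,w)&:=\frac{r^d\,\1_{D_r}(x+rw)}{v(r)\,\nu(B(x+rw,r))},\\
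N_r(x,w)&:=\#\{i<J:B(x+rw,r)\text{ meets }A_i\cup P_i\},\\
N'_r(x,w)&:=\#\{i<J:B(x+rw,r)\text{ meets }P_i\}.
\end{align*}
The weight $\omega_r$ is deterministic, and $\omega_r\lesssim\delta^{-2}\kappa^{-d}$ by \eqref{e:b2}. Since $|w|<1$, the balls $B(x+rw,r)$ increase with $r$. So for fixed $(x,w)$, both $N_r$ and $N'_r$ are nondecreasing and left-continuous in $r$, and bounded by $J$.

Now apply this construction to each of the independent processes $(X_{k-1+t}-X_{k-1})_{0\le t\le1}$, and call the resulting variables $\wt V^{(k)}_r$. In \eqref{e:rep}, bound $\omega_r$ by its supremum and move the supremum over $r$ inside the integral. Lemma \ref{l:GC} and \eqref{e:cut} give
\[
\E\sup_{r\ge r_0}\frac1{v(r)}\Big|\frac1n\sum_{k=1}^n\wt V_r^{(k)}-\E\wt V_r\Big|\lesssim\delta^{-3}\kappa^{-d}n^{-1/3}.
\]
By \eqref{e:shell}, replacing $\wt V_r$ with $V_r(1)$ costs at most a constant times $\kappa\delta^{-3}$. The choice $\kappa=n^{-\gamma}$ proves (i).

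\smallskip

(ii) It suffices to prove the bound $\eps^{1/4}$, up to a constant, for the supremum over an interval $[r_0,r_1]$ with $\eps\le h(r_0)\le h(r_1)\le2\eps$. We can then sum over $\eps=2^{-n}\delta$, $n\ge1$.

Put $A:=X([1,2])-X_1$ and $A':=X([0,1])-X_1$. These sets are independent. Their closures are distributed as $K_1$ and, by time reversal, as $-K_1$. Let
\[
q(y,\rho):=p(y,\rho)+p(-y,\rho),\qquad\alpha:=U+\check U.
\]
By Lemma \ref{l:basic}, each of $A,A'$ meets $B(y,\rho)$ with probability at most $e\,q(y,\rho)$, and $\alpha(B(y,2\rho))\ge q(y,\rho)u(\rho)$. For $a>0$ define
\[
Z(a):=\{x:\text{for some }\rho>0,\ q(x,\rho)<a\text{ and }B(x,\rho)\text{ meets }A\},
\]
and define $Z'(a)$ in the same way with $A'$. For fixed $x$, the event $\{x\in Z(a)\}$ is an increasing union of events of probability at most $ea$. Hence
\begin{equation}\label{e:Z}
\P(x\in Z'(a))\le ea,\qquad\P\big(x\in Z(a)\cap Z'(a)\big)\le e^2a^2.
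\end{equation}

Let $a_0:=\eps^{1/2}$ and $a_j:=a_{j-1}^{3/2}$ for $1\le j\le6$, so that $a_6\le\eps^4$. Fix $r\in[r_0,r_1]$ and put $\rho_j:=5^{7-j}r$. Let $Y_j$ be the set of $y\in A^r\cap(A')^r$ for which $j$ is the least index in $\{0,\dots,6\}$ with $q(y,\rho_j)\ge a_j$. Let $Y_*$ be the rest of $A^r\cap(A')^r$. By \eqref{e:cover} and \eqref{e:b2},
\begin{equation}\label{e:Yj}
|Y_j|/v(r)\lesssim a_j^{-1}\alpha\big(Y_j^{2\rho_j}\big),\qquad0\le j\le6.
\end{equation}
We bound the contribution of each set by a random variable that does not depend on $r$.

For $j=0$ we have $Y_0^{2\rho_0}\subset A^{c_1r_1}$ with $c_1=3\cdot5^7$. By \eqref{e:b2} and \eqref{e:b3}, $\E\alpha(A^{c_1r_1})\lesssim h(r_1)\le2\eps$. So $\E\sup_r|Y_0|/v(r)\lesssim\eps^{1/2}$.

For $1\le j\le6$, let $y\in Y_j$ and $|x-y|<2\rho_j$. Then $B(y,r)\subset B(x,3\rho_j)\subset B(y,\rho_{j-1})$. So $B(x,3\rho_j)$ meets both $A$ and $A'$, while $q(x,3\rho_j)<a_{j-1}$. Thus $Y_j^{2\rho_j}\subset Z(a_{j-1})\cap Z'(a_{j-1})$, and \eqref{e:Z} and \eqref{e:Yj} give
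\[
\E\sup_r|Y_j|/v(r)\lesssim a_{j-1}^2/a_j=a_{j-1}^{1/2}\le\eps^{1/4}.
\]

Finally, $q(y,5r)<a_6$ on $Y_*$, so the same reasoning gives $Y_*^{2r}\subset Z'(a_6)$. Apply Lemma \ref{l:exit} with $\eps$ in place of $\delta$, and cut the process $X_{1+t}-X_1$ as in \eqref{e:cut}. This gives $A\subset\bigcup_{i<J}(z_i+H)$, where $\E J\lesssim\eps^{-1}$ and $(J,z_0,z_1,\dots)$ is independent of $A'$. Apply \eqref{e:coverH} to the sets $(Y_*-z_i)\cap H^r$ to get
\[
|Y_*|/v(r)\lesssim\eps^{-2}\sum_{i<J}\nu\big(Z'(a_6)-z_i\big).
\]
By \eqref{e:Z} and independence, the mean of the right side is $\lesssim\eps^{-3}a_6\le\eps$. This proves (ii).

\smallskip

(iii) Fix $r_0$. For $t<\zeta$ and $\rho\ge r_0$, let
\[
T_t(s):=\int_t^\zeta\1_{\{|X_w-X_t|<s\}}\,dw,\qquad F_t(\rho):=\sup_{r_0\le s\le\rho}\frac{T_t(s)}{u(s)},\qquad g(\rho,\lambda):=\P(F_0(\rho)>\lambda).
\]
By the Markov property, every nonnegative measurable process $\Phi$ adapted to $X$ satisfies
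\begin{equation}\label{e:Markov}
\E\int_0^\zeta\Phi_t\1_{\{F_t(\rho)>\lambda\}}\,dt=g(\rho,\lambda)\,\E\int_0^\zeta\Phi_t\,dt.
\end{equation}
We claim that if $r_1\ge r_0$ and $h(r_1)\le\beta h(r_0)$, then
\begin{equation}\label{e:good}
g(r_1,\lambda)\lesssim\lambda^{-1}g(2r_1,c_2\lambda)\quad\text{for all }\lambda>0.
\end{equation}
Here $c_2>0$ depends only on $d$. In the claim and its proof, the implicit constants may also depend on $\beta$.

Take $\Gamma$ and $\eta$ from Lemma \ref{l:local}. Call a time $t<\zeta$ \emph{admissible} if
\[
X_t\in\Gamma\quad\text{and}\quad\mu_t(B(X_t,r_0))\le\Lambda u(r_0).
\]
By Fubini's theorem and the Markov property,
\[
\E\int_0^\zeta\1_\Gamma(X_t)\,\mu_t(B(X_t,r_0))\,dt\le\E\int_0^\zeta\1_{\{|X_w|<3r_1\}}T_w(r_0)\,dw=u(3r_1)u(r_0).
\]
So we can fix $\Lambda=\Lambda(d,\beta)$ such that the expected Lebesgue measure of the admissible times is at least $U(\Gamma)-u(3r_1)/\Lambda\ge\eta\,u(r_1)/2$.

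We next show that, for every path, every $z\in\R^d$ and every $s\ge r_0$,
\begin{equation}\label{e:adm}
|\{t\text{ admissible}:X_t\in B(z,5s)\}|\lesssim u(s).
\end{equation}
Partition $\R^d$ into cubes of diameter $r_0/2$. If $t$ is admissible, then the time spent before $t$ in the cube containing $X_t$ is at most $\Lambda u(r_0)$. Hence the admissible times spent in any one cube have measure at most $\Lambda u(r_0)$. In each cube that meets $\Gamma\cap B(z,5s)$, choose a point $x$ of this set. The balls $B(x,r_0)$ have bounded overlap, lie in $B(z,6s)$, and have $U$-measure at least $\eta\,u(r_0)$. By \eqref{e:b1} their number is $\lesssim u(s)/u(r_0)$, and \eqref{e:adm} follows.

Let $E$ be the set of admissible times with $F_t(r_1)>\lambda$. For $t\in E$ there is $s\in[r_0,r_1]$ with $\mu_\zeta(B(X_t,s))>\lambda u(s)$. By the Vitali covering lemma, there are disjoint balls $B_i=B(x_i,s_i)$ of this kind whose fivefold enlargements cover $X(E)$. By \eqref{e:adm}, $|E|\lesssim\sum_iu(s_i)$.

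Consider the first half, in Lebesgue measure, of the times $t<\zeta$ with $X_t\in B_i$. This set has measure greater than $\lambda u(s_i)/2$. At each such time, $|X_t|<3r_1$ and $T_t(2s_i)>\lambda u(s_i)/2\ge c_2\lambda u(2s_i)$. These sets of times are disjoint for different $i$. Therefore
\[
|E|\lesssim\lambda^{-1}\big|\{t<\zeta:|X_t|<3r_1,\ F_t(2r_1)>c_2\lambda\}\big|.
\]
Take expectations and use \eqref{e:Markov} on both sides. We get $u(r_1)g(r_1,\lambda)\lesssim\lambda^{-1}u(3r_1)g(2r_1,c_2\lambda)$, which proves \eqref{e:good}.

Now let $\delta\le h(r_0)\le h(r_1)\le2\delta$. By \eqref{e:b3}, we may apply \eqref{e:good} with $r_1$, $2r_1$ and $4r_1$, and with $\beta$ depending only on $d$. This gives $g(r_1,\lambda)\lesssim\lambda^{-3}$, and hence $\E F_0(r_1)^2\lesssim1$. On the event $\{\zeta>1\}$, which is independent of $X$, we have $\mu_1(B(0,s))\le T_0(s)$. This proves (iii). \qed

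\medskip

The constants in Proposition \ref{p:key} do not depend on the process. We may therefore apply it on every time scale, and we do so next.

\medskip

\noindent\textbf{Proof of Theorem \ref{t:max}.}
For an integer $l\ge0$, let $h_l$ be the function $h$ of the process $(X_{2^{-l}t})_{t\ge0}$. When $l$ increases by one, the function $p$ decreases and the measure $U$ grows at most by a factor of two. Hence $h_{l+1}\le2h_l$. Also $h_l(r)\ge\P(|X_{2^{-l}\zeta}|<r)\to1$ as $l\to\infty$. So we can define
\[
\ell(r):=\min\{l\ge0:h_{l+1}(r)\ge(l+1)^{-8}\},
\]
and then
\begin{equation}\label{e:level}
h_{\ell(r)}(r)\ge\tfrac12(\ell(r)+1)^{-8},\qquad h_l(r)<l^{-8}\ \text{ for }1\le l\le\ell(r).
\end{equation}
Put
\[
\Sigma_l(r):=\sum_{k=1}^{2^l}\big|X([(k-1)2^{-l},k2^{-l}])^r\big|,\qquad m_l(r):=\E\Sigma_l(r),\qquad\Delta_l(r):=\frac{\Sigma_l(r)-\Sigma_{l-1}(r)}{m_l(r)}.
\]
Then $\Sigma_0(r)=V_r(1)$, $m_0=v$ and $m_{l-1}\le m_l\le2m_{l-1}$. The difference $\Sigma_l-\Sigma_{l-1}$ is a sum of $2^{l-1}$ volumes of intersections of adjacent sausages. So Proposition \ref{p:key}(ii) gives
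\begin{equation}\label{e:Delta}
\E\sup_{r:\,h_l(r)\le\delta}\Delta_l(r)\lesssim\delta^{1/4},\qquad l\ge1,\ \delta\in(0,1].
\end{equation}
By Proposition \ref{p:key}(i), the variables
\[
\theta_l:=\sup\Big\{\big|\Sigma_l(r)/m_l(r)-1\big|:h_l(r)\ge\tfrac12(l+1)^{-8}\Big\}
\]
satisfy
\begin{equation}\label{e:theta}
\sum_{l\ge0}\E\theta_l\lesssim\sum_{l\ge0}(l+1)^{24}2^{-\gamma l}\lesssim1.
\end{equation}
For $1\le l\le\ell(r)$, \eqref{e:level} and \eqref{e:Delta} give $m_l(r)-m_{l-1}(r)\lesssim l^{-2}m_{l-1}(r)$. Hence $m_{\ell(r)}(r)\lesssim v(r)$. By \eqref{e:level} again,
\begin{equation}\label{e:dom}
V_r(1)\le\Sigma_{\ell(r)}(r)\le\Big(1+\sum_{l\ge0}\theta_l\Big)m_{\ell(r)}(r).
\end{equation}
With \eqref{e:theta} and \eqref{e:b2}, this proves the first inequality.

For the second, let $I_n:=\{r:2^{-n}\le h(r)\le2^{1-n}\}$ and $\eps_n:=2^{-n/2}$ for $n\ge1$. The intervals $I_n$ cover $(0,\infty)$. Put
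\[
f_n(t):=\sup_{r\in I_n}\frac1{u(r)}\int_t^{t+1}\1_{\{|X_w-X_t|<r\}}\,dw,
\]
and define $\wt f_n(t)$ in the same way with upper limit $t+\eps_n$. Both processes are stationary, $\E f_n(0)^2\lesssim1$ by Proposition \ref{p:key}(iii), and
\begin{equation}\label{e:Sf}
S_r(\mu_1)\le2u(r)\int_0^1f_n(t)\,dt\quad\text{for }r\in I_n.
\end{equation}

For each $a\in[0,\eps_n]$, the probability that $X([\eps_n,1])$ meets $B(0,r)$ is at most $e\,\E p(-X_a,r)$. Averaging over $a$ and using \eqref{e:b3}, we see that it is $\lesssim h(r)/\eps_n$. These events increase with $r$, so $\P(f_n(0)\ne\wt f_n(0))\lesssim2^{-n/2}$. The Cauchy--Schwarz inequality then gives $\E\int_0^1(f_n-\wt f_n)\,dt\lesssim2^{-n/4}$.

Moreover, $\wt f_n(t)$ and $\wt f_n(t')$ are independent when $|t-t'|\ge\eps_n$. So $\int_0^1\wt f_n\,dt$ has mean $\lesssim1$ and variance $\lesssim2^{-n/2}$. Altogether,
\[
\E\sup_{n\ge1}\int_0^1f_n(t)\,dt\lesssim1+\sum_{n\ge1}2^{-n/4}\lesssim1,
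\]
and \eqref{e:Sf} finishes the proof. \qed

\medskip

\noindent\textbf{Proof of Corollary \ref{c:cap}.}
Let $\alpha$ be a probability measure on a compact set $K$. The function $y\mapsto\alpha(B(y,r))$ vanishes outside $K^r$ and has integral $|B(0,r)|$. The integral of its square is at most $|B(0,r)|S_{2r}(\alpha)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{e:VS}
|B(0,r)|\le|K^r|\,S_{2r}(\alpha).
\end{equation}
Combine this with Theorem \ref{t:max} and Lemma \ref{l:basic}. We obtain a random variable $\Xi$ with $\E\Xi\lesssim1$ such that, for all $r>0$ and all probability measures $\alpha$ on $K_1$,
\begin{equation}\label{e:SS}
S_r(\alpha)\ge\Xi^{-1}u(r),\qquad S_r(\mu_1)\le\Xi\,u(r).
\end{equation}
For a kernel $f$ we have $\{f>\lambda\}=[0,r_\lambda)$ with $r_\lambda\in[0,\infty]$. Thus
\[
\iint f(|x-y|)\,\alpha(dx)\alpha(dy)=\int_0^\infty S_{r_\lambda}(\alpha)\,d\lambda,\qquad\int f(|x|)\,U(dx)=\int_0^\infty u(r_\lambda)\,d\lambda,
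\]
and \eqref{e:cap} follows from \eqref{e:SS}.

To construct the deterministic set, start from $[0,1]^d$. Suppose that $N_k$ closed dyadic cubes of side $2^{-k}$ have been kept, and put $w_k:=N_ku(2^{-k})$. If $w_k<1$, keep all children of these cubes. Otherwise keep one child of each. Clearly $w_k\le2^d$ for all $k$. Given $k\ge1$, let $j<k$ be the last index with $w_j\ge1$, or $j=0$ if there is none. Then $N_k\ge2^{d(k-j-1)}N_j$, so \eqref{e:b1} gives $w_k\gtrsim w_j\ge u(1)$.

Let $K$ be the limit set, and let $\alpha_K$ be a weak limit of the uniform distributions on the successive generations. The bounds on $w_k$ give $|K^r|\lesssim r^d/u(r)$ and $S_r(\alpha_K)\lesssim u(r)/u(1)$ for all $r>0$. Therefore $K$ satisfies \eqref{e:SS}, with $\alpha_K$ in place of $\mu_1$ and a constant in place of $\Xi$. So it satisfies \eqref{e:cap} as well. \qed

\medskip

\noindent\textbf{Proof of Theorem \ref{t:main}.}
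(i) We keep the notation from the proof of Theorem \ref{t:max}. A linear time change alters neither the null sets of $U$ nor the set $\{x:\P(x\in K_\zeta)>0\}$, so it preserves \eqref{P}. Hence $h_l(0+)=0$ for every $l$, and $\ell(r)\to\infty$ as $r\to0$. By \eqref{e:theta}, $\theta_l\to0$ almost surely. With \eqref{e:level}, this gives
\[
\Sigma_{\ell(r)}(r)/m_{\ell(r)}(r)\to1\quad\text{a.s.}
\]
Since $m_l$ increases with $l$,
\begin{equation}\label{e:sumDelta}
0\le\frac{\Sigma_{\ell(r)}(r)-V_r(1)}{m_{\ell(r)}(r)}\le\sum_{l=1}^{\ell(r)}\Delta_l(r).
\end{equation}
The supremum in \eqref{e:Delta} is monotone in $\delta$, so it tends to zero almost surely as $\delta\to0$. Thus $\Delta_l(r)\to0$ almost surely for each fixed $l$. By \eqref{e:level}, the $l$-th term in \eqref{e:sumDelta} is at most $\sup\{\Delta_l(s):h_l(s)\le l^{-8}\}$. This bound has mean $\lesssim l^{-2}$, so it is almost surely summable in $l$. By dominated convergence, the right side of \eqref{e:sumDelta} tends to zero almost surely.

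We have shown that $V_r(1)/m_{\ell(r)}(r)\to1$ almost surely. By \eqref{e:dom} we may take expectations, and so $v(r)/m_{\ell(r)}(r)\to1$. Since $v(r)\le m_1(r)\le m_{\ell(r)}(r)$ for small $r$, we conclude that
\[
\frac{V_r(1)}{\E V_r(1)}\to1\ \text{ a.s.},\qquad\frac{2\,\E V_r(1/2)}{\E V_r(1)}\to1.
\]
Apply this to the processes $(X_{2^Nt})_{t\ge0}$, $N\in\mathbb Z$, and use stationarity of the increments. For every dyadic interval $I=[k2^N,(k+1)2^N]$ we get
\begin{equation}\label{e:dyadic}
|X(I)^r|/v(r)\to|I|\ \text{ a.s.},\qquad\E|X(I)^r|/v(r)\to|I|.
\end{equation}

Let $t\in(0,2^N)$ be a dyadic rational. By \eqref{e:dyadic} and subadditivity, $\limsup V_r(t)/v(r)\le t$ and $\limsup|X([t,2^N])^r|/v(r)\le2^N-t$. Since $V_r(2^N)/v(r)\to2^N$, it follows that $V_r(t)/v(r)\to t$. By monotonicity, almost surely this holds for all $t>0$. The same argument gives $\E V_r(t)/v(r)\to t$. As $\E V_r(t)\le(t+1)v(r)$, dominated convergence gives $\sC(r)/v(r)\to\int_0^\infty te^{-t}dt=1$. Thus $M(t)=t$.

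It remains to prove weak convergence. Let $F$ be closed and $\eps>0$. The set $E$ of times $s\le t$ for which $X_s$ or $X_{s-}$ lies in $\overline{F^\eps}$ is compact, and $|E|=\mu_t(\overline{F^\eps})$. Cover $E$ by finitely many dyadic intervals of total length at most $|E|+\eps$. For $r<\eps$ we have $K_t^r\cap F\subset X(E)^r$. Using \eqref{e:dyadic} and then letting $\eps\to0$, we obtain $\limsup|K_t^r\cap F|/\sC(r)\le\mu_t(F)$. The total masses converge, so the portmanteau theorem applies.

\smallskip

(ii) Take $L$ and $k$ from Proposition \ref{p:structure}. Almost surely, each $K_t$ is a compact subset of finitely many translates of $L$. If $K\subset L$ is compact and $B^\perp_r$ is the ball of radius $r$ in $L^\perp$, then $K+B_r^\perp\subset K^r\subset(K^r\cap L)+B_r^\perp$. Hence, with $b$ the volume of the unit ball in $\R^{d-k}$ (and $b=1$ if $d=k$), almost surely
\begin{equation}\label{e:flat}
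V_r(t)/r^{d-k}\to b\,\sH^k(K_t)<\infty\quad\text{for all }t>0.
\end{equation}
The variables $V_r(\zeta)/\sC(r)$ have mean one. By Theorem \ref{t:max} and subadditivity they are dominated by an integrable variable. Suppose that $r^{d-k}/\sC(r)\to\lambda\in[0,\infty]$ along a sequence $r\to0$. Since $\sH^k(K_\zeta)>0$ with positive probability, \eqref{e:flat} forces $\lambda<\infty$. Dominated convergence then gives $\E[\lambda b\,\sH^k(K_\zeta)]=1$. So $\lambda$ is positive and does not depend on the sequence, and the formula for $M(t)$ follows.

Finally, fix $t>0$, and apply \eqref{e:VS} and Theorem \ref{t:max} to $(X_{ts})_{s\ge0}$. This shows that $\inf_{r>0}V_r(t)/\E V_r(t)>0$ almost surely. Since $\E V_r(t)\ge v(r)/\lceil1/t\rceil$, we get $M(t)>0$ almost surely. By monotonicity this holds for all $t>0$ simultaneously. \qed

\section{Appendix}\label{s:A}

The following statement belongs to the circle of results of Kesten \cite{Ke69} and Bretagnolle \cite{Br71} on the hitting of single points. We prove it in the exact form used above. From Section \ref{s:proof} we need only Lemma \ref{l:basic}.

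We use Mackey's form of Weil's theorem \cite[Theorem 7.1]{Ma57}: if a standard Borel group carries a nonzero $\sigma$-finite invariant measure, then its Borel structure comes from a second countable locally compact group topology, and the measure is equivalent to Haar measure.

\begin{prop}\label{p:structure}
Suppose that \eqref{P} fails. Then there is a linear subspace $L$ of dimension $k\in\{0,1\}$ such that the projection of $X$ on $L^\perp$ is compound Poisson and $\P(\sH^k(K_\zeta)>0)>0$.
\end{prop}
\begin{proof}
First note that a L\'evy process whose potential measure has an atom is compound Poisson. Indeed, by \cite[Theorem 27.4]{Sa13} it has no Gaussian part and a finite L\'evy measure. If its drift were nonzero, a given point would be an atom of the law at time $t$ for only countably many $t$. So if $u(0+)>0$ we can take $L=\{0\}$. From now on, assume that $u(0+)=0$.

Let $p(x):=\P(x\in K_\zeta)=\inf_{r>0}p(x,r)$. The sets $G_a:=\{p\ge a\}$, $a\in(0,1]$, are compact and contain $0$. The strong Markov property gives $p(x+y,2r)\ge p(x,r)p(y,r)$, so $G_a+G_b\subset G_{ab}$. Thus
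\[
\G:=\bigcup_{a\in(0,1]}(G_a-G_a)
\]
is a $\sigma$-compact subgroup of $\R^d$. Since \eqref{P} fails, we can fix $b$ with $U(G_b)>0$.

Let $m$ be the Hausdorff measure with gauge $u$. It is translation invariant. By \eqref{e:b1}, $U\lesssim m$, so $m(G_b)>0$. We claim that $m(G_a-G_a)<\infty$ for every $a$. Let $x,y\in G_a$. By the strong Markov property, $U((G_b+y)^{2r})\ge p(y,r)U(G_b)$ for all $r>0$, and so $U(G_b+y)\ge aU(G_b)$. For $z\in G_b+y$ we have $z+x-y\in G_{ab}$. Hence, by \eqref{e:b1},
\[
(U*\check U)(B(x-y,r))\ge\int_{G_b+y}U(B(z+x-y,r))\,U(dz)\ge a^2b\,U(G_b)\,u(r/2).
\]
Therefore a $2r$-separated subset of $G_a-G_a$ has at most $c/u(r)$ points, with $c$ independent of $r$. This proves the claim.

By Mackey's theorem, $\G$ is a second countable locally compact abelian group, and $m$ is equivalent to its Haar measure. The inclusion $\G\to\R^d$ is a Borel homomorphism, so it is continuous \cite[Theorem 9.10]{Kec}. By the structure theorem \cite[Theorem 2.4.1]{Ru62}, $\G$ has an open subgroup which is the direct sum of some $\R^k$ and a compact group. The compact summand is trivial, because $\R^d$ has no nontrivial compact subgroup. So $\G$ is a countable union of translates of a $k$-dimensional linear subspace $L$, and $\sH^k$ is a Haar measure on $\G$. In particular $\sH^k(G_b)>0$, and
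\[
\E\sH^k(K_\zeta\cap\G)=\int_\G p\,d\sH^k\ge b\,\sH^k(G_b)>0.
\]

Since $U(\G)>0$, the potential measure of the projection of $X$ on $L^\perp$ has an atom. So this projection is compound Poisson. Removing from $X$ the jumps that do not lie in $L$ leaves a L\'evy process $Y$ in $L$. The set $K_\zeta$ is covered by finitely many translates of the closure of $Y([0,\zeta])$, and this closure differs from $Y([0,\zeta])$ by a countable set. If $k\ge2$, single points are essentially polar for $Y$ \cite[Section II.5]{Be96}, which means that its range is almost surely $\sH^k$-null. This contradicts the last display, so $k\le1$.
\end{proof}

\end{document}
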